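\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\dkl}{d_{\textsc{kl}}}
\newcommand{\vkl}{V_{\textsc{kl}}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\var}{{\mathrm{Var}}}

\title{The varentropy criterion is sharp on expanders:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of Markov chains has a cutoff when its convergence to equilibrium takes place within a negligible fraction of the mixing time. Salez showed that for sparse chains with a uniform Poincar\'e constant, this happens exactly when the \emph{varentropy} is negligible compared to the square of the mixing time. We give a short and self-contained proof of this equivalence in its full generality. The harder implication was originally obtained from a gradient estimate on the heat kernel, diameter bounds and entropy dissipation. We derive it from one elementary observation: the mass sitting where the density is large needs time to get out of a neighborhood of that region. The argument yields an explicit bound on the varentropy, and it also covers many directed chains.
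\end{abstract}

\section{Introduction}

Many large Markov chains stay far from equilibrium for a long time, and then mix almost at once. This note concerns a theorem of J. Salez \cite{sharp} which characterizes that behavior among sparse, rapidly mixing chains. We introduce only what is needed to state it. Background and history can be found in the book \cite[Chapter 18]{LP} and the lecture notes \cite{notes}.

\subsection{The cutoff phenomenon}

Let $K$ be an irreducible stochastic matrix on a finite set $\cX$ with at least two elements, and let $\pi$ be its invariant law. We work in continuous time: the chain takes a step according to $K$ at each ring of an independent Poisson clock of rate one, so that its semi-group is $P_t:=e^{t(K-I)}$. With $\dtv(\mu,\pi):=\max_{A\subseteq\cX}|\mu(A)-\pi(A)|$, the \emph{distance to equilibrium} at time $t\ge 0$ and the \emph{mixing time} at precision $\varepsilon\in(0,1)$ are
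\begin{eqnarray*}
\dtv(t)\ :=\ \max_{o\in\cX}\dtv(P_t(o,\cdot),\pi) & \textrm{ and } & \tmix(\varepsilon)\ :=\ \min\{t\ge 0\colon \dtv(t)\le\varepsilon\}.
\end{eqnarray*}
As in \cite{sharp}, we study sequences $(K_n)_{n\ge 1}$ of such matrices with $|\cX_n|\to\infty$ (see Remark \ref{rk:size} about this convention). An index $n$ marks the quantities attached to $K_n$.

\begin{definition}[Cutoff]
We say that $(K_n)_{n\ge 1}$ has a cutoff when $\tmix^{(n)}(\varepsilon')/\tmix^{(n)}(\varepsilon)\to 1$ as $n\to\infty$, for every choice of $\varepsilon,\varepsilon'\in(0,1)$.
\end{definition}

\subsection{The varentropy criterion}

The \emph{relative entropy} and the \emph{varentropy} of a law $\mu$ on $\cX$ are the mean and the variance of its log-density:
\begin{eqnarray*}
\dkl(\mu,\pi)\ :=\ \EE_\mu\left[\log\frac{\mu}{\pi}\right] & \textrm{ and } & \vkl(\mu,\pi)\ :=\ \var_\mu\left(\log\frac{\mu}{\pi}\right).
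\end{eqnarray*}
We set $\vkl(t):=\max_{o\in\cX}\vkl(P_t(o,\cdot),\pi)$. The \emph{Poincar\'e constant} $\gamma=\gamma(K)$ is the spectral gap of $(K+K^\star)/2$, where $K^\star$ is the adjoint of $K$ in $L^2(\pi)$. Equivalently, it is the largest number such that every $u\in L^2(\pi)$ with mean zero satisfies
\begin{eqnarray}
\label{poincare}
\langle u,(I-K)u\rangle & \ge & \gamma\|u\|^2.
\end{eqnarray}

\begin{definition}[Varentropy criterion]
We say that $(K_n)_{n\ge 1}$ satisfies the varentropy criterion when, for every $\varepsilon\in(0,1)$,
\begin{eqnarray}
\label{VC}
\frac{1+\sqrt{\vkl^{(n)}(\tmix^{(n)}(\varepsilon))}}{\gamma(K_n)\,\tmix^{(n)}(\varepsilon)} & \xrightarrow[n\to\infty]{} & 0.
\end{eqnarray}
\end{definition}

This condition was introduced by Salez \cite{curved}, who proved that it always implies cutoff and applied it to non-negatively curved chains. Later developments of the method are described in \cite{notes,abelian}.

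\subsection{Main result}

We say that $K$ has \emph{symmetric support} if $K(y,x)>0$ whenever $K(x,y)>0$, and we write $\delta=\delta(K)$ for the minimum of the positive entries of $K$. Our purpose is to give a simple proof of the following result, in which the chains need not be reversible.

\begin{theorem}[Sharpness of the criterion, Salez \cite{sharp}]\label{th:main}
Suppose that each $K_n$ has symmetric support, and that
\begin{enumerate}
\item[A1.] $\inf_{n\ge 1}\delta(K_n)>0$ (sparsity);
\item[A2.] $\inf_{n\ge 1}\gamma(K_n)>0$ (expansion).
\end{enumerate}
Then cutoff for $(K_n)_{n\ge 1}$ is equivalent to the varentropy criterion (\ref{VC}).
\end{theorem}

The substance of \cite{sharp} is the necessity of (\ref{VC}), and we know of no other proof of it. The argument given there has three stages. The mixing time, the diameter and $\log(1/\min\pi)$ are first shown to have the same order. The relative entropy at the mixing time is then shown to be of smaller order, by means of a reversed Pinsker inequality and a bound on entropy dissipation. Lastly, two-sided heat-kernel bounds turn this into a statement about varentropy. The last two stages rest on a logarithmic gradient estimate for the heat kernel \cite[Lemma 10]{curved}, and the first on a diameter estimate \cite[Lemma 11]{curved}. The entropic stage has a precursor in the work of N. Ozawa \cite[Theorem 3]{ozawa}, who characterized cutoff through entropy for discrete-time simple random walk on regular expanders.

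We use none of these tools. They are all replaced by the inequality
\begin{eqnarray}
\label{key}
\mu\left(\frac{\mu}{\pi}\ge 4e^{cs}\right) & \le & 4\,\dtv(\mu P_s,\pi),\qquad\textrm{where }\ c:=2\log\left(1+\frac1\delta\right),
\end{eqnarray}
valid for every law $\mu$ and every $s\ge 0$. Applied to a point mass, it bounds the range of the log-density. Applied to $P_t(o,\cdot)$, it bounds its upper tail. Together, these two facts bound the varentropy.

The proof of (\ref{key}) is the classical \emph{counting bound} on mixing times \cite[Section 7.1]{LP}, started from a level set of the density rather than from a single state. Neighborhoods of such level sets already appear in \cite[Corollary 5]{ozawa}, where they serve to formulate a sufficient condition for cutoff.

So that nothing is left to a citation, we also prove the sufficiency of (\ref{VC}), in Lemma \ref{lm:window}. The ideas in that part (Chebyshev's inequality, conditioning and $L^2$ contraction) are those of \cite[Lemmas 7 and 8]{curved}; see also \cite[Remark 4]{ozawa}. We only merge the two lemmas into one step, by conditioning on a two-sided typical set.

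\section{Proof}

The three lemmas below concern a single matrix $K$, and $c$ is the constant defined in (\ref{key}). We begin with the key inequality.

\begin{lemma}[Counting bound for level sets]\label{lm:key}
If $K$ has symmetric support, then (\ref{key}) holds for every law $\mu$ on $\cX$ and every $s\ge 0$.
\end{lemma}

\begin{proof}
For $A\subseteq\cX$, let $A^+$ be the set of states that can be reached from $A$ in at most one step. By symmetry of the support, $K(y,A)\ge\delta$ for each $y\in A^+\setminus A$. Hence $\pi(A)=\sum_y\pi(y)K(y,A)\ge\delta\,\pi(A^+\setminus A)$, that is,
\begin{eqnarray}
\label{growth}
\pi(A^+) & \le & e^{c/2}\,\pi(A).
\end{eqnarray}
Now take $A:=\{\mu/\pi\ge 4e^{cs}\}$, and let $B$ be the set of states that can be reached from $A$ in at most $2s$ steps. Iterating (\ref{growth}) and then using the definition of $A$, we get
\begin{eqnarray*}
\pi(B) & \le & e^{cs}\pi(A)\ \le\ \frac{\mu(A)}{4}.
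\end{eqnarray*}
The number of steps taken by time $s$ has mean $s$, so it is at most $2s$ with probability at least $1/2$, by Markov's inequality. Thus $P_s(x,B)\ge 1/2$ for every $x\in A$, and
\begin{eqnarray*}
\dtv(\mu P_s,\pi) & \ge & (\mu P_s)(B)-\pi(B)\ \ge\ \frac{\mu(A)}{2}-\frac{\mu(A)}{4}\ =\ \frac{\mu(A)}{4}.
\end{eqnarray*}
This is (\ref{key}).
\end{proof}

Two applications of this lemma show that a narrow mixing window forces a small varentropy.

\begin{lemma}[The window controls the varentropy]\label{lm:var}
Suppose that $K$ has symmetric support. Let $\eta\in(0,1/4)$ and $T:=\tmix(\eta)$. Then $|\cX|\le 4e^{cT}$, and for all $t\in[0,T]$,
\begin{eqnarray*}
\vkl(t) & \le & 3+c^2(T-t)^2+4\eta\,c^2T^2.
\end{eqnarray*}
\end{lemma}

\begin{proof}
Apply (\ref{key}) to the point mass at a state $x$, with $s=T$. The right-hand side is at most $4\eta<1$, so the left-hand side, which is $0$ or $1$, must be $0$. In other words,
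\begin{eqnarray}
\label{range}
\forall x\in\cX,\qquad 1 & < & 4e^{cT}\pi(x).
\end{eqnarray}
Summing over $x$ gives the first claim. Now fix $o\in\cX$, let $\mu:=P_t(o,\cdot)$, and set $h:=\log\frac{\mu}{4\pi}$ on the support of $\mu$. By (\ref{range}), and by (\ref{key}) with $s=T-t$, we have
\begin{eqnarray*}
h\ \le\ cT & \textrm{ and } & \mu\left(h\ge c(T-t)\right)\ \le\ 4\eta.
\end{eqnarray*}
The set $\{h\ge 0\}$ therefore contributes at most $c^2(T-t)^2+4\eta c^2T^2$ to $\EE_\mu[h^2]$. The set $\{h<0\}$ contributes at most $3$, because on it $\mu h^2=4\pi h^2e^{h}\le 16e^{-2}\pi\le 3\pi$. Since $\vkl(\mu,\pi)=\var_\mu(h)\le\EE_\mu[h^2]$, the second claim follows.
\end{proof}

The comparison in the other direction holds for any $K$. Up to the dependence on $\varepsilon$, it is \cite[Theorem 5]{curved}.

\begin{lemma}[The varentropy controls the window]\label{lm:window}
Let $\varepsilon\in(0,1/2)$ and $t:=\tmix(1-\varepsilon)$. Then
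\begin{eqnarray*}
\tmix(\varepsilon)-t & \le & \frac{1}{\gamma}\left(\sqrt{\frac{2\vkl(t)}{\varepsilon}}+2\log\frac1\varepsilon\right).
\end{eqnarray*}
\end{lemma}

\begin{proof}
We first recall the usual $L^2$ bound. For any law $\nu$, the function $u_s:=\frac{\nu P_s}{\pi}-1$ has mean zero and solves $\frac{\dd}{\dd s}u_s=(K^\star-I)u_s$, so (\ref{poincare}) gives $\frac{\dd}{\dd s}\|u_s\|^2\le-2\gamma\|u_s\|^2$. Since $\|u_0\|^2\le\max(\nu/\pi)$, the Cauchy--Schwarz inequality yields
\begin{eqnarray}
\label{L2}
2\,\dtv(\nu P_s,\pi) & \le & \|u_s\|\ \le\ e^{-\gamma s}\sqrt{\max(\nu/\pi)}.
\end{eqnarray}
Now fix $o\in\cX$, and set $\mu:=P_t(o,\cdot)$, $a:=\sqrt{2\vkl(t)/\varepsilon}$ and
\begin{eqnarray*}
A & := & \left\{\left|\log\frac{\mu}{\pi}-\dkl(\mu,\pi)\right|\le a\right\}.
\end{eqnarray*}
Chebyshev's inequality gives $\mu(A)\ge 1-\varepsilon/2$, and $\dtv(\mu,\pi)\le 1-\varepsilon$ then forces $\pi(A)\ge\varepsilon/2\ge\varepsilon^2$. Let $\nu:=\mu(\cdot\,|A)$. The values of $\nu/\pi$ on $A$ are within a factor $e^{2a}$ of each other, and the smallest is at most $1/\pi(A)$. Hence $\max(\nu/\pi)\le e^{2a}/\varepsilon^2$. As $\dtv(\mu P_s,\nu P_s)\le\dtv(\mu,\nu)=\mu(A^c)\le\varepsilon/2$, we deduce from (\ref{L2}) that
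\begin{eqnarray*}
\dtv(P_{t+s}(o,\cdot),\pi) & \le & \frac{\varepsilon}{2}+\frac{e^{a-\gamma s}}{2\varepsilon}.
\end{eqnarray*}
The right-hand side does not depend on $o$, and it equals $\varepsilon$ when $\gamma s=a+2\log(1/\varepsilon)$.
\end{proof}

It only remains to let $n$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that (\ref{VC}) holds, and fix $\varepsilon\in(0,1/2)$. Lemma \ref{lm:window}, together with (\ref{VC}) at precision $1-\varepsilon$, shows that $\tmix^{(n)}(\varepsilon)/\tmix^{(n)}(1-\varepsilon)\to 1$. Since $\varepsilon$ can be arbitrarily small and $\tmix^{(n)}(\cdot)$ is non-increasing, there is a cutoff.

Conversely, suppose that there is a cutoff. Fix $\varepsilon\in(0,1)$ and $0<\eta<\min(\varepsilon,1/4)$, and set $t_n:=\tmix^{(n)}(\varepsilon)$ and $T_n:=\tmix^{(n)}(\eta)$. Thus $t_n\le T_n$ and $T_n/t_n\to 1$. By A1, the constants $c_n$ are bounded by some $C<\infty$. The first part of Lemma \ref{lm:var} then shows that $T_n\to\infty$, hence $t_n\to\infty$, and the second part gives
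\begin{eqnarray*}
\limsup_{n\to\infty}\frac{\vkl^{(n)}(t_n)}{t_n^2} & \le & 4\eta\,C^2.
\end{eqnarray*}
The left-hand side does not depend on $\eta$, so it is zero. Therefore $1+\sqrt{\vkl^{(n)}(t_n)}=o(t_n)$, which by A2 implies (\ref{VC}).
\end{proof}

We close with two comments on the hypotheses.

\begin{remark}[Directed chains]
Symmetry of the support and A1 were used only to obtain (\ref{growth}) with a bounded constant. Theorem \ref{th:main} thus holds for every sequence that satisfies A2 and $\pi_n(A^+)\le\Delta\,\pi_n(A)$ for all $A\subseteq\cX_n$, with $\Delta$ independent of $n$. For instance, the second condition holds with $\Delta=D+1$ for doubly stochastic matrices with at most $D$ positive entries per row, however small these entries are. This includes simple random walk on regular directed graphs of bounded degree.
\end{remark}

\begin{remark}[Size of the state spaces]\label{rk:size}
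The convention $|\cX_n|\to\infty$ served only to show that $t_n\to\infty$, and it can be dropped. Indeed, $P_t^{-1}=e^{t(I-K)}$ multiplies the $\ell^1$ norm of a signed measure by at most $e^{2t}$, so $\dtv(t)\ge e^{-2t}\dtv(0)\ge e^{-2t}/2$. It follows that $T_n\ge\frac12\log\frac1{2\eta}$. Under cutoff, the same lower bound holds for $\liminf t_n$, and $\eta$ is arbitrarily small.
\end{remark}

\end{document}
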